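\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\renewcommand{\SS}{\mathbb S}
\newcommand{\hn}{\mathcal H^n}
\newcommand{\F}{\mathcal F}
\newcommand{\Rr}{\mathcal R}
\newcommand{\CC}{\mathbf C}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cc}{\subset\subset}
\newcommand{\res}{{\rm res}_W}
\newcommand{\dist}{{\rm dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Resolution of exterior isoperimetric sets]{A short proof of the resolution theorem for exterior isoperimetric sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
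We give a short proof of the Maggi--Novack resolution theorem for isoperimetric sets of large volume outside a compact obstacle, including the energy expansion in terms of the isoperimetric residue. The normal to a minimizer is shown to differ from a radial field by an amount which is bounded in $L^2$, independently of the volume. This single bound gives flatness at all intermediate scales with respect to one fixed direction. No mesoscale flatness criterion, blowdown analysis, or expansion of minimal ends is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview} Let $n\ge1$, let $W\subset\R^{n+1}$ be compact, and set $\Om=\R^{n+1}\setminus W$. The {\bf exterior isoperimetric problem} for $W$ is
\[
\psi_W(v)=\inf\big\{P(E;\Om):E\subset\Om\,,\ |E|=v\big\}\,,\qquad v>0\,,
\]
where $P(E;\Om)$ is the perimeter of $E$ in $\Om$. We write $B^{(v)}(x)$ for the ball with volume $v$ and center $x$, $\om_m$ for the volume of the unit ball of $\R^m$, and
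\[
\lambda=v^{1/(n+1)}\,,\qquad b=\om_{n+1}^{-1/(n+1)}\,,\qquad \rho=b\,\lambda\,,\qquad p(v)=P(B^{(v)})=\frac{(n+1)\,v}{\rho}\,.
\]
Thus $B^{(v)}(x)=B_\rho(x)$. Centers are omitted when they are at the origin.

Maggi and Novack \cite{MN24} proved that, as $v\to\infty$, a minimizer $E$ looks like a ball at scale $\rho$, that it looks like a solution of a Plateau-type problem at the scale of $W$, and that these two descriptions have overlapping domains. The difficulty is to keep $\pa E$ from slowly rotating across the {\it mesoscales} $1\ll r\ll\rho$. They overcome it with a flatness criterion for varifolds in long annuli, proved by an iteration in the style of Allard and Almgren \cite{AA81}. They combine this criterion with spherical symmetrization, a blowdown analysis, and the asymptotics of exterior minimal graphs from \cite{Sch83,Sim87}.

Our starting point is that, if $W\subset B_1$, then the perimeter of $E\cup B_1$ exceeds that of a ball of the same volume by at most $P(B_1)$. This gap controls the $L^2$-distance of the outer normal $\nu_E$ from a radial field, so that for a suitable $x\in\R^{n+1}$
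\begin{equation}\label{idea}
\int_{\pa^*E\setminus\overline B_1}\Big|\nu_E(z)-\frac{z-x}{|z-x|}\Big|^2\,d\hn_z\le C(n)\,.
\end{equation}
The right-hand side does not depend on $v$. At a mesoscale $r$, the excess of $E$ with respect to the {\it fixed} direction $-x/|x|$ is therefore ${\rm O}(r^{-n}+r^2/\rho^2)$. De Giorgi's regularity theorem applies at each scale separately, and there are no rotations to sum. Moreover, \eqref{idea} says that local limits of minimizers have an end with finite Dirichlet energy, and this is enough for the energy expansion.

\subsection{Isoperimetric residues} We first recall the limit problem of \cite{MN24}. Sets of locally finite perimeter in $\Om$ are always normalized so that $\Om\cap\pa F=\Om\cap\overline{\pa^*F}$. Given $\nu\in\SS^n$, we write points as $z=(y,t)=y+t\,\nu$ with $y\in\nu^\perp$, and set $\CC_r=\{|y|<r\}$.

Let $\F$ be the class of pairs $(F,\nu)$ such that $F$ has locally finite perimeter in $\Om$ and, for some $\beta>0$, we have $\pa F\subset\{|t|<\beta\}$ and $F$ contains exactly one of the half-spaces $\{t\ge\beta\}$, $\{t\le-\beta\}$. The {\bf isoperimetric residue} of $W$ is
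\[
\Rr(W)=\sup_{(F,\nu)\in\F}\res(F,\nu)\,,\qquad \res(F,\nu)=\varlimsup_{r\to\infty}\big(\om_n\,r^n-P(F;\CC_r\setminus W)\big)\,.
\]
The set of pairs attaining the supremum is denoted by ${\rm Max}[\Rr(W)]$.

\begin{remark}[On the class of competitors]
In \cite{MN24} the separation requirement is phrased by asking that $\pa F$ project onto $\nu^\perp$. Separating sets have this property, and non-separating ones are discarded in \cite[Section 4, step three]{MN24} because they have $\res=-\infty$. That step reads the projection condition measure-theoretically, that is, for $\pa^*F$ and almost every line missing $W$. This reading is necessary: a union of small balls with centers dense in $\nu^\perp$ and summable perimeters has $\res=+\infty$. With it, the two definitions give the same residue and the same maximizers.
\end{remark}

\subsection{Resolution of exterior isoperimetric sets} Let ${\rm Min}[\psi_W(v)]$ be the set of minimizers of $\psi_W(v)$, and let $A_r^s=B_s\setminus\overline B_r$. The following statement is \cite[Theorem 1.6]{MN24}.

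\begin{theorem}[Maggi--Novack]\label{thm main}
Let $W\subset\R^{n+1}$ be compact. Then $\psi_W(v)$ has minimizers for every $v>0$. Assume further that $\Rr(W)>0$. Then
\begin{equation}\label{expansion}
\lim_{v\to\infty}\big(\psi_W(v)-P(B^{(v)})\big)=-\Rr(W)\,.
\end{equation}
Moreover, there are positive $v_0$, $C_0$, $R_1$, $R_2$ and a function $R_0(v)$, all depending only on $n$ and $W$, with $R_0(v)\to0^+$ and $R_0(v)\,\lambda\to\infty$ as $v\to\infty$, such that every $E\in{\rm Min}[\psi_W(v)]$ with $v>v_0$ has the following properties.

\noindent{\bf (i):} There are $x\in\R^{n+1}$ and $u\in C^\infty(\pa B^{(1)})$ with $|E\Delta B^{(v)}(x)|\le C_0\,v^{1-1/[2(n+1)]}$ and
\[
(\pa E)\setminus B_{R_0(v)\lambda}=\Big\{q+\lambda\,u\Big(\frac{q-x}{\lambda}\Big)\,\nu_{B^{(v)}(x)}(q):q\in\pa B^{(v)}(x)\Big\}\setminus B_{R_0(v)\lambda}\,.
\]

\noindent{\bf (ii):} There are $(F,\nu)\in{\rm Max}[\Rr(W)]$ and $f:\pa F\to\R$ with
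\begin{equation}\label{graph over F}
(\pa E)\cap A_{R_2}^{R_1\lambda}=\big\{q+f(q)\,\nu_F(q):q\in\pa F\big\}\cap A_{R_2}^{R_1\lambda}\,.
\end{equation}
Here $(\pa F)\setminus\overline B_{R_2/8}$ is a smooth hypersurface, and $f$ is a smooth function supported in it.

\noindent{\bf (iii):} $(\pa E)\setminus B_{R_2}$ is diffeomorphic to a closed $n$-dimensional disk.

\noindent{\bf (iv):} For every $M>R_2$, the quantities
\[
\Big|\frac{|x|}{\lambda}-b\Big|\,,\qquad\Big|\nu-\frac{x}{|x|}\Big|\,,\qquad\|u\|_{C^1(\pa B^{(1)})}\,,\qquad\|f\|_{C^1(B_M\cap\pa F)}
\]
tend to zero as $v\to\infty$, uniformly over $E\in{\rm Min}[\psi_W(v)]$.
\end{theorem}

Since the theorem is invariant under dilations, {\bf we assume from now on that $W\subset B_1$}. The letters $C$ and $c$ denote positive constants depending only on $n$, and ``$v$ large'' means that $v$ exceeds a threshold depending only on $n$ and $W$.

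\subsection{The normal estimate} The next statement takes the place of the mesoscale flatness criterion.

\begin{theorem}[Normal estimate]\label{thm normal}
Let $\Rr(W)>0$, let $v$ be large, and let $E\in{\rm Min}[\psi_W(v)]$. Set $\de=\rho^{-n/[2(n+1)]}$. Then there is $x\in\R^{n+1}$ such that, with $\xi(z)=(z-x)/|z-x|$,
\begin{gather}
\label{L1}|E\Delta B_\rho(x)|\le C\,v\,\rho^{-n/2}\,,\\
\label{shell}B_{(1-C\de)\rho}(x)\subset E\subset B_{(1+C\de)\rho}(x)\,,\qquad\big||x|-\rho\big|\le C\,\de\,\rho\,,\\
\label{tilt}\int_{\pa^*E\setminus\overline B_1}|\nu_E-\xi|^2\,d\hn\le C\,.
\end{gather}
Moreover, outside of $B_C$, $\pa E$ is a smooth hypersurface with constant mean curvature, of modulus at most $C/\rho$, and
\begin{equation}\label{pointwise}
|\nu_E(z)-\xi(z)|\le C\,\big(|z|^{-n/2}+\de\big)\qquad\forall z\in(\pa E)\setminus B_C\,.
\end{equation}
\end{theorem}

\begin{remark}[Relationship to strong stability inequalities]
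That the isoperimetric gap controls the oscillation of the normal is due to Fuglede \cite{Fug89} for nearly spherical sets, and to Fusco and Julin \cite{FJ14} in general. Versions of Fuglede's estimate in $BV$ were recently obtained by Figalli and Zhang \cite{FZ26} and by Hensel and Laux \cite{HL26}. We need only the case of a boundary lying in a thin shell, and we prove it directly in Lemma \ref{lemma shell}. The proof uses Fuglede's spectral gap and, like \cite{HL26}, an integration along rays. One test vector field replaces the approximation by smooth graphs.
\end{remark}

\begin{remark}[Relationship to flatness criteria]
Flatness in long annuli has also been studied through epiperimetric inequalities \cite{ESV24} and, for minimal hypersurfaces, through a short improvement of flatness argument \cite{FFS26}. Like the criterion of \cite{MN24}, these methods propagate information from scale to scale, and do not require global minimality. Our argument uses global minimality to avoid such propagation. It does not reprove the criterion itself, nor the finer properties of residues in \cite[Theorem 1.1]{MN24}.
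\end{remark}

\begin{remark}[What is retained from the original proof]
No result of \cite{MN24} is used. We do follow that paper in identifying the residue by two gluing constructions, in the preliminary use of quantitative isoperimetry, and in using $\Rr(W)>0$ to keep minimizers attached to the obstacle. There the gluing is done by a sharp cut, whose cost is linear in the mismatch and calls for an expansion of the minimal end. Here it is done by interpolation, whose cost is quadratic.
\end{remark}

\subsection{Organization of the paper} In section \ref{section tilt} we state the classical results that we use and prove the inequality behind \eqref{idea}. Section \ref{section upper} deals with existence of minimizers and the upper bound in \eqref{expansion}. Theorem \ref{thm normal} is proved in section \ref{section normal}, and Theorem \ref{thm main} in section \ref{section resolution}.

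\section{A tilt inequality in thin shells}\label{section tilt}

\subsection{Classical tools} We freely use the basic theory of sets of finite perimeter \cite[Part II]{Mag12}, the isoperimetric inequality $P(G)\ge p(|G|)$, and standard elliptic estimates \cite{GT01}. We also use the following three facts.

\noindent{\bf Quantitative isoperimetry} \cite{FMP08}. If $0<|G|<\infty$, then there is $x'\in\R^{n+1}$ with
\begin{equation}\label{FMP}
\Big(\frac{|G\Delta B^{(|G|)}(x')|}{|G|}\Big)^2\le C\,\Big(\frac{P(G)}{p(|G|)}-1\Big)\,.
\end{equation}

\noindent{\bf Slicing} \cite[Section 3.11]{AFP00}. Let $G$ have locally finite perimeter in $U\times\R$, with $U\subset\nu^\perp$ open. For a.e. $y\in U$, the section $\{t:(y,t)\in G\}$ is equivalent to a locally finite union of intervals with disjoint closures. The number $N(y)$ of their endpoints satisfies $\int_{U'}N=\int_{\pa^*G\cap(U'\times\R)}|\nu_G\cdot\nu|$ for Borel sets $U'\subset U$. In polar coordinates $z=r\,\theta$ the same holds for sections by rays, with $\int_{\SS^n}N=\int_{\pa^*G}r^{-n}\,|\nu_G\cdot\theta|$.

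\noindent{\bf Regularity} \cite[Theorems 21.11 and 26.3]{Mag12}. Let $\Lambda\,r_0\le1$, and let $E$ be a {\bf $(\Lambda,r_0)$-minimizer} in $\Om$. This means that $P(E;B)\le P(G;B)+\Lambda\,|E\Delta G|$ whenever $E\Delta G\cc B\cc\Om$ and $B$ is a ball of radius less than $r_0$. If $z\in\pa E$, $B_r(z)\cc\Om$ and $r<r_0$, then
\begin{equation}\label{density}
\min\big\{|B_r(z)\cap E|,|B_r(z)\setminus E|\big\}\ge c\,r^{n+1}\,,\qquad P(E;B_r(z))\le C\,r^n\,.
\end{equation}
Moreover, for every $\tau\in\SS^n$,
\begin{equation}\label{DG}
\mathbf e:=\Lambda\,r+\frac1{r^n}\int_{B_r(z)\cap\pa^*E}|\nu_E-\tau|^2\le c\qquad\Longrightarrow\qquad|\nu_E(z)-\tau|^2\le C\,\mathbf e\,,
\end{equation}
and in this case $E$ is, near $z$, one side of a $C^{1,1/4}$-hypersurface. (The cited theorem bounds the oscillation of $\nu_E$ in $B_{cr}(z)$ by $C\,\mathbf e^{1/2}$, and \eqref{DG} follows by averaging.) If $E$ minimizes perimeter at fixed volume, this hypersurface is smooth and has constant mean curvature, of modulus at most $\Lambda$; see \cite[Chapter 27]{Mag12}.

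\subsection{The tilt inequality}

\begin{lemma}\label{lemma shell}
There is $\e=\e(n)>0$ with the following property. If $G$ is a set of finite perimeter with barycenter $x$, $|G|=|B_s|$, and $B_{(1-\e)s}(x)\subset G\subset B_{(1+\e)s}(x)$, then
\[
\int_{\pa^*G}\Big|\nu_G(z)-\frac{z-x}{|z-x|}\Big|^2\,d\hn_z\le4\,\big(P(G)-P(B_s)\big)\,.
\]
\end{lemma}

\begin{proof}
We may take $x=0$ and $s=1$. Write $z=r\,\theta$, let unlabeled integrals be over $\SS^n$, and set
\[
T=\int_{\pa^*G}(1-\nu_G\cdot\theta)\,,\qquad m_k(\theta)=k\int_0^\infty1_G(r\,\theta)\,r^{k-1}\,dr\,,\qquad u=m_n-1\,.
\]
Then $|u|\le C\,\e$, and we have to prove that $T\le2\,(P(G)-P(B_1))$. We split $u=u_0+u_1$, where $u_0$ is the $L^2(\SS^n)$-projection of $u$ on the affine functions. Clearly $|u_0|+|u_1|\le C\,\e$.

\noindent{\bf Step one:} We prove that
\begin{equation}\label{gap}
T=P(G)-P(B_1)-\int u\,,\qquad T\ge(1-C\,\e)\,\frac{n+1}{n^2}\int u_1^2\,.
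\end{equation}
Let $w\in C^\infty(\SS^n)$ with $|\nabla w|<1$. The zero-homogeneous field $X=\sqrt{1-|\nabla w|^2}\,\theta-\nabla w$ has unit length and divergence $(n\sqrt{1-|\nabla w|^2}-\Delta w)/r$. Since $X$ is bounded, the origin does not contribute to the divergence theorem, and
\[
P(G)\ge\int_{\pa^*G}X\cdot\nu_G=\int(1+u)\sqrt{1-|\nabla w|^2}-\frac1n\int u\,\Delta w\,.
\]
For $w=0$ the equality here is the identity in \eqref{gap}. Subtracting it, we find
\begin{equation}\label{dual}
T\ge-\frac1n\int u\,\Delta w-\int(1+u)\,\Big(1-\sqrt{1-|\nabla w|^2}\Big)\,.
\end{equation}
By approximation, \eqref{dual} holds for every $w\in W^{2,n+1}(\SS^n)\subset C^1(\SS^n)$ with $|\nabla w|<1$. We apply it to the zero-mean solution of
\[
-\Delta w=\frac{2\,(n+1)}{n}\,u_1\,,
\]
which satisfies $|\nabla w|\le C\,\|w\|_{W^{2,n+1}}\le C\,\e$. On the orthogonal complement of the affine functions, the least eigenvalue of $-\Delta$ is $2\,(n+1)$. Hence
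\[
\int|\nabla w|^2\le\frac1{2\,(n+1)}\int(\Delta w)^2=\frac{2\,(n+1)}{n^2}\int u_1^2=-\frac1n\int u\,\Delta w\,.
\]
The last integral in \eqref{dual} is at most $(\frac12+C\,\e)\int|\nabla w|^2$, and \eqref{gap} follows.

\noindent{\bf Step two:} We use the constraints on volume and barycenter. Let $N(\theta)$ be the number of endpoints of the section of $G$ by the open ray through $\theta$; it is odd for a.e. $\theta$. The field $r^{-n}\,\theta$ is divergence-free away from the origin, so that $\hn(\SS^n)=\int_{\pa^*G}r^{-n}\,\nu_G\cdot\theta$. By slicing,
\[
\hn(\{N>1\})\le\int(N-1)=\int_{\pa^*G}\frac{|\nu_G\cdot\theta|-\nu_G\cdot\theta}{r^n}\le C\,T\,.
\]
Let $k\in\{n+1,n+2\}$. Where $N=1$ we have $m_k=(1+u)^{k/n}$, and elsewhere these two functions differ by at most $C\,\e$. Thus $\int|m_k-(1+u)^{k/n}|\le C\,\e\,T$. The constraints read $\int(m_{n+1}-1)=0$ and $\int(m_{n+2}-1)\,\theta=0$, so Taylor's formula gives
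\begin{equation}\label{constraints}
\Big|\int u+\frac1{2\,n}\int u^2\Big|\le C\,\e\,\Big(T+\int u^2\Big)\,,\qquad\Big|\int u\,\theta\Big|\le C\,\Big(\e\,T+\int u^2\Big)\,.
\end{equation}
In particular $\|u_0\|_{L^2}\le C\,(\e\,T+\int u^2)$. Multiplying by $\|u_0\|_{L^2}\le C\,\e$ we get $\int u_0^2\le C\,\e\,(T+\int u^2)$. Together with \eqref{gap}, this yields $\int u^2\le(\frac{n^2}{n+1}+C\,\e)\,T$. Using \eqref{gap} and \eqref{constraints} once more, we conclude that, for $\e$ small,
\[
T-\big(P(G)-P(B_1)\big)=-\int u\le\Big(\frac{n}{2\,(n+1)}+C\,\e\Big)\,T\le\frac T2\,.\qedhere
\]
\end{proof}

\section{Existence of minimizers and the energy upper bound}\label{section upper}

\subsection{Existence and almost minimality} Balls far from $W$ show that $\psi_W(v)\le p(v)$. The two arguments in the next proof are standard.

\begin{proposition}\label{prop existence}
For every $v>0$, ${\rm Min}[\psi_W(v)]\ne\emptyset$. If $v$ is large, then every $E\in{\rm Min}[\psi_W(v)]$ is a $(C/\rho,c\,\rho)$-minimizer in $\Om$.
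\end{proposition}

\begin{proof}
{\bf Step one:} We prove existence. Take a minimizing sequence $E_j$ such that $1_{E_j}\to1_E$ a.e., for some $E\subset\Om$. Set $m=v-|E|\ge0$ and $V(r)=|E\setminus B_r|$. For a.e. $r>1$, isoperimetry gives
\[
P(E_j;\Om)\ge P(E_j;\Om\cap B_r)+p(|E_j\setminus B_r|)-\hn(E_j\cap\pa B_r)\,,
\]
while $|E_j\setminus B_r|\to m+V(r)$ and $\hn(E_j\cap\pa B_r)\to|V'(r)|$. Letting $j\to\infty$, and then $r\to\infty$ along radii with $V'(r)\to0$, we find
\begin{equation}\label{splitting}
\psi_W(v)\ge P(E;\Om)+p(m)\,.
\end{equation}
If $m=0$ we are done. If $m>0$, the union of $E\cap B_r$ and a distant ball of volume $m+V(r)$ is a competitor. Hence, for a.e. $r>1$,
\[
\psi_W(v)\le P(E;\Om\cap B_r)+|V'|+p(m)+p'(m)\,V\,.
\]
By \eqref{splitting}, $p(V)\le P(E\setminus B_r)\le2\,|V'|+p'(m)\,V$. Since $V\to0$, this gives $-V'\ge c\,V^{n/(n+1)}$ for a.e. large $r$, so $V$ vanishes at a finite radius. Thus $E$ is bounded, and by \eqref{splitting} its union with a distant ball of volume $m$ is a minimizer.

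\noindent{\bf Step two:} We prove almost minimality. Fix a smooth field $Y$ with $Y=0$ on $B_1$ and $Y(z)=z$ outside $B_2$. For $|t|\le c$, the map $\Phi_t={\rm id}+t\,Y$ is a diffeomorphism of $\Om$ onto itself. If $G\subset\Om$, $v/2\le|G|<\infty$, and $v$ is large, then
\[
P(\Phi_t(G);\Om)\le(1+C\,|t|)\,P(G;\Om)\,,\qquad\frac{d}{dt}\,|\Phi_t(G)|\ge c\,|G\setminus B_2|-C\ge c\,v\,.
\]
So, if $|E\Delta G|/v$ is small in terms of $n$, there is $t$ with $|\Phi_t(G)|=v$ and $|t|\le C\,|E\Delta G|/v$. We may assume $P(G;\Om)\le P(E;\Om)\le p(v)$, and then
\[
P(E;\Om)\le P(G;\Om)+C\,|t|\,p(v)\le P(G;\Om)+\frac C\rho\,|E\Delta G|\,.\qedhere
\]
\end{proof}

\subsection{Flattening ends with finite energy} Fix a smooth $\eta:\nu^\perp\to[0,1]$ which vanishes near $\{|y|\le1\}$ and equals $1$ near $\{|y|\ge2\}$, and set $\eta_r(y)=\eta(y/r)$. Suppose that, outside a bounded set, $g$ is smooth and bounded with $\nabla g\in L^2$. If $a_r$ is the mean of $g$ on $\{r<|y|<2\,r\}$, then
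\begin{equation}\label{flatten}
\lim_{r\to\infty}\int_{\{r<|y|<2r\}}|\nabla g|^2+\big|\nabla\big(\eta_r\,(g-a_r)\big)\big|^2=0\,.
\end{equation}
Indeed, $r^{-2}\int_{\{r<|y|<2r\}}|g-a_r|^2\to0$, by the Poincar\'e inequality if $n\ge2$, and by the boundedness of $g$ if $n=1$. Both inequalities in \eqref{expansion} rest on \eqref{flatten}.

\begin{proposition}\label{prop upper}
We have $\Rr(W)\le\om_n$ and $\varlimsup_{v\to\infty}(\psi_W(v)-p(v))\le-\Rr(W)$.
\end{proposition}

\begin{proof}
Let $(F,\nu)\in\F$ with $\res(F,\nu)>-\infty$. Up to changing the sign of $\nu$, we have $\{t\ge\beta\}\subset F$. The number $N(y)$ of endpoints of the vertical section of $F$ is odd for a.e. $|y|>1$. By slicing, for bounded Borel sets $U\subset\{|y|>1\}$,
\[
\mu(U):=P(F;U\times\R)-\hn(U)\ge\int_U(N-1)\ge0\,.
\]
Hence $\om_n\,r^n-P(F;\CC_r\setminus W)$ is non-increasing for $r>1$, and at most $\om_n$. Its limit $\res(F,\nu)$ is finite, so $\mu$ extends to a finite measure on $\{|y|>1\}$.

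\noindent{\bf Step one:} Given $\gamma>0$, we find a set $F'$ which agrees with a half-space $J=\{t>a\}$ outside a bounded set, and satisfies
\begin{equation}\label{flat competitor}
P(F';\CC_S\setminus W)-\om_n\,S^n\le-\res(F,\nu)+3\,\gamma\qquad\mbox{for all large $S$}\,.
\end{equation}
We use the classical vertical rearrangement (see \cite[Chapter 14]{Giu84}), setting
\[
g_0(y)=\beta-\int_{-\beta}^\beta1_F(y,t)\,dt\,.
\]
The sections of $F$ and $\{t>g_0\}$ agree where $N=1$, and $\hn(\{N>1\})<\infty$. Thus $F\Delta\{t>g_0\}$ has finite volume outside $\CC_1$. Let $g=\phi_\e*g_0$, where $\phi_\e$ is a standard mollifier and $\e<1$. For $|y|>2$, the divergence theorem on $F\cap\{t<\beta\}$ gives
\[
(\nabla g(y),-1)=\int_{\pa^*F}\phi_\e(y-y')\,\nu_F(y',t)\,d\hn_{(y',t)}\,,
\]
and therefore
\begin{equation}\label{jensen}
\sqrt{1+|\nabla g|^2}\le1+\phi_\e*\mu\qquad\mbox{on $\{|y|>2\}$}\,.
\end{equation}
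Since $\phi_\e*\mu\in L^1\cap L^\infty$, we have $\nabla g\in L^2(\{|y|>2\})$. Also, $|g|\le\beta$.

Choose $k>2$ so that both $\mu(\{|y|>k-1\})$ and the volume of $F\Delta\{t>g_0\}$ in $\CC_{k+1}\setminus\CC_k$ are less than $\gamma$. Fix $\e$ so small that the second bound also holds with $g$ in place of $g_0$. By Fubini's theorem there is $s\in(k,k+1)$ such that joining $F\cap\CC_s$ to $\{t>g\}\setminus\CC_s$ creates less than $\gamma$ perimeter on $\pa\CC_s$. For $r>s$ set
\[
F'=(F\cap\CC_s)\cup\big(\{t>g-\eta_r\,(g-a_r)\}\setminus\CC_s\big)\,,\qquad a=a_r\,.
\]
The area of the new graph exceeds that of its projection by at most $\gamma$ over $\{s<|y|<r\}$, by \eqref{jensen}. If $r$ is large, the same holds over $\{|y|>r\}$, by \eqref{flatten}. Since $P(F;\CC_s\setminus W)-\om_n\,s^n\le-\res(F,\nu)$, we obtain \eqref{flat competitor}.

\noindent{\bf Step two:} We close up $F'$ with a large ball. Fix $U=B_S(a\,\nu)$, with $S$ as in \eqref{flat competitor} and $W\cup(F'\Delta J)\cc U$. The balls $D_\ell=B_\ell((a+\ell)\,\nu)$ increase to $J$ as $\ell\to\infty$, with $P(D_\ell;U)\to\om_n\,S^n$ and $\hn(\pa U\cap J\setminus D_\ell)\to0$. Thus the sets $E_\ell=((F'\cap U)\cup(D_\ell\setminus U))\setminus W$ satisfy
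\[
P(E_\ell;\Om)\le P(D_\ell)-\res(F,\nu)+3\,\gamma+{\rm o}(1)\,.
\]
The volume $|E_\ell|=|D_\ell|+{\rm O}(1)$ is continuous in $\ell$, so it takes every large value, and $P(D_\ell)=p(|E_\ell|)+{\rm o}(1)$. Since $\gamma$ and $(F,\nu)$ are arbitrary, the proof is complete.
\end{proof}

\section{Application of quantitative isoperimetry}\label{section normal}

From now on $\Rr(W)>0$, $v$ is large, and $E\in{\rm Min}[\psi_W(v)]$. By Proposition \ref{prop upper},
\begin{equation}\label{gain}
P(E;\Om)\le p(v)-\Rr(W)/2\,.
\end{equation}
We first show that $\pa E$ cannot be separated from the obstacle.

\begin{lemma}\label{lemma attached}
There is $\kappa=\kappa(n,W)\in(0,1/100)$ such that $\pa E\cap\pa K\ne\emptyset$ for every closed convex set $K$ with $B_1\subset K\subset B_{\kappa\rho}$.
\end{lemma}

\begin{proof}
Otherwise, as $\pa K$ is connected, it has a neighborhood which is either contained in $E$ or disjoint from $E$. In the first case $P(E;\Om)\ge P(E\cup K)\ge p(v)$, contradicting \eqref{gain}. In the second case, set $m=|E\cap K|$ and $\alpha=P(E;\Om\cap K)$. Then $p(m)\le P((E\cap K)\cup B_1)\le\alpha+C$, and $m\le|B_{\kappa\rho}|$ gives $m/\rho\le C\,\kappa\,p(m)$. Therefore
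\[
P(E;\Om)\ge\alpha+p(v-m)\ge\alpha+p(v)-\frac{C\,m}{\rho}\ge p(v)+(1-C\,\kappa)\,\alpha-C\,\kappa\,.
\]
This contradicts \eqref{gain} if $\kappa$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm normal}]
{\bf Step one:} We prove \eqref{L1}, \eqref{shell} and \eqref{tilt}. Let $G=E\cup B_1$, and define $s$ by $|B_s|=|G|$. Then $v\le|G|\le v+C$, $0\le s-\rho\le C$, and
\begin{equation}\label{bounded gap}
P(G)\le P(E;\Om)+P(B_1)\le P(B_s)+P(B_1)\,.
\end{equation}
By \eqref{FMP} there is $x'$ such that
\begin{equation}\label{first center}
|G\Delta B_s(x')|+|E\Delta B_\rho(x')|\le C\,v\,\rho^{-n/2}\le C\,(\de\,\rho)^{n+1}\,.
\end{equation}
Let $\Sigma=\pa B_\rho(x')$ and $d=C_1\,\de\,\rho$, so that $d\to\infty$ and $d/\rho\to0$ as $v\to\infty$. Suppose that $z\in\pa E$, $|z|\ge2\,d$ and $\dist(z,\Sigma)\ge d$. Then $B_d(z)\cc\Om$ lies on one side of $\Sigma$, and \eqref{density} gives $|E\Delta B_\rho(x')|\ge c\,d^{n+1}$. We fix $C_1=C_1(n)$ so large that this contradicts \eqref{first center}.

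Thus $(\pa E)\setminus B_{2d}$ lies within distance $d$ of $\Sigma$. By Lemma \ref{lemma attached}, $\pa E$ meets $\pa B_{2d}$, so $\dist(0,\Sigma)\le3\,d$. Hence all of $B_1\cup\pa E$ lies within distance $5\,d$ of $\Sigma$, and by \eqref{first center}
\[
B_{\rho-6d}(x')\subset E\subset G\subset B_{\rho+6d}(x')\,.
\]
The barycenter $x$ of $G$ then satisfies
\[
|x-x'|\le2\,\rho\,\frac{|G\Delta B_s(x')|}{|G|}\le C\,\rho^{1-n/2}\le C\,\de\,\rho\,.
\]
This proves \eqref{L1} and \eqref{shell}. It also shows that Lemma \ref{lemma shell} applies to $G$ for $v$ large, so \eqref{tilt} follows from \eqref{bounded gap}.

\noindent{\bf Step two:} We prove regularity and \eqref{pointwise}. Let $z\in\pa E$ with $|z|\ge2$, and set
\[
r=\min\big\{|z|/2\,,\,\rho^{1/(n+1)}\big\}\,,\qquad\tau=\xi(z)\,.
\]
Then $B_r(z)\cc\Om$, $r<c\,\rho$, and $r/\rho\le r^{-n}\le1$. By \eqref{shell}, $|\xi-\tau|\le C\,r/\rho$ on $B_r(z)$. By Proposition \ref{prop existence}, \eqref{tilt} and \eqref{density}, the quantity in \eqref{DG} satisfies
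\[
\mathbf e\le C\,\Big(\frac r\rho+\frac1{r^n}+\frac{r^2}{\rho^2}\Big)\le\frac C{r^n}\le C\,\big(|z|^{-n}+\de^2\big)\,.
\]
So \eqref{DG} applies as soon as $|z|\ge C$ and $v$ is large, and gives the remaining assertions.
\end{proof}

\section{Proof of the resolution theorem}\label{section resolution}

\begin{proof}[Proof of Theorem \ref{thm main}]
Existence was proved in Proposition \ref{prop existence}. Let $v$ be large, $E\in{\rm Min}[\psi_W(v)]$, let $x$, $\xi$, $\de$ be as in Theorem \ref{thm normal}, and let $\kappa$ be as in Lemma \ref{lemma attached}. By \eqref{pointwise} we can fix $R=R(n)\ge2$ such that
\begin{equation}\label{twentieth}
\mbox{$\pa E$ is smooth and $|\nu_E-\xi|\le1/20$ outside of $B_R$}\,.
\end{equation}

\noindent{\bf Step one:} Let $\nu\in\SS^n$ satisfy $|\nu-x/|x||\le\kappa$, and use the corresponding coordinates $(y,t)$. We prove that
\begin{equation}\label{cones}
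B_{\kappa\rho}\cap\{t>|y|+2\,R\}\subset E\,,\qquad B_{\kappa\rho}\cap\{t<-|y|-2\,R\}\cap E=\emptyset\,,
\end{equation}
and that, in $B_{\kappa\rho}\cap\{R<|y|<\kappa\,\rho/2\}$, $E$ is the epigraph of a smooth function $g_E$ with
\begin{equation}\label{gE}
|g_E(y)|\le|y|+2\,R\,,\qquad|\nabla g_E|\le1/10\,.
\end{equation}
On $B_{\kappa\rho}$ we have $|\xi(z)+x/|x||\le2\,|z|/|x|\le3\,\kappa$. Thus $|\nu_E+\nu|\le9/100$ on $\pa E\cap B_{\kappa\rho}\setminus B_R$. Call a polygonal path in $B_{\kappa\rho}\setminus B_R$ {\bf steep} if its oriented sides make an angle of at most $\pi/4$ with $\nu$. Wherever a steep path meets $\pa E$, it enters $E$ transversally. Hence it meets $\pa E$ at most once.

By Lemma \ref{lemma attached}, the boundary of $K=\{|y|+|t|\le2\,R\}$ contains a point $z_0\in\pa E$. There is a steep path on $\pa K$ from $-2\,R\,\nu$ to $2\,R\,\nu$ through $z_0$. Adding one segment at each end, we can make it start at any point of the lower cone in \eqref{cones} and end at any point of the upper cone, while keeping it steep. Its only crossing is at $z_0$, which proves \eqref{cones}.

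If $R<|y|<\kappa\,\rho/2$, the vertical chord of $B_{\kappa\rho}$ over $y$ is steep and meets both cones. It therefore crosses $\pa E$ exactly once, at a height $g_E(y)$. The implicit function theorem gives the smoothness of $g_E$ and the gradient bound.

We also note a consequence of \eqref{cones}: if $z=(y,t)\in\pa E$ and $20\,R\le|z|<\kappa\,\rho$, then
\begin{equation}\label{height}
|y|\ge|z|/2\,,\qquad|t|\le|z|/\sqrt2+2\,R\,.
\end{equation}

\noindent{\bf Step two:} We prove (i), the assertions on $|x|$ and $u$ in (iv), and (iii) for any fixed $R_2\ge20\,R$. Take $\nu=x/|x|$, and write $\theta\in\SS^n$ as
\[
\theta=\sigma\,\sin\varphi-\nu\,\cos\varphi\,,\qquad\sigma\in\SS^n\cap\nu^\perp\,,\quad\varphi\in[0,\pi]\,.
\]
If $\varphi>\varphi_0:=\arcsin(R/|x|)$, the ray from $x$ with direction $\theta$ misses $\overline B_R$. By \eqref{twentieth} it exits $E$ transversally wherever it meets $\pa E$. By \eqref{shell} it thus meets $\pa E$ at exactly one point $Z(\theta)=x+h(\theta)\,\theta$. The function $h$ is smooth, with
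\begin{equation}\label{h}
|h-\rho|\le C\,\de\,\rho\,,\qquad|\nabla h|\le2\,h\,|\nu_E(Z)-\xi(Z)|\le h/10\,.
\end{equation}
Also, by \eqref{shell},
\begin{equation}\label{position}
|x+s\,\theta-\rho\,(\nu+\theta)|\le C\,\de\,\rho\qquad\mbox{whenever $|s-\rho|\le C\,\de\,\rho$}\,.
\end{equation}

Let $\chi:\SS^n\to[0,1]$ be smooth, with $\chi=0$ where $|\nu+\theta|\le\sqrt\de$, $\chi=1$ where $|\nu+\theta|\ge2\sqrt\de$, and $|\nabla\chi|\le C/\sqrt\de$. On the support of $\chi$ we have $\varphi>\varphi_0$ and $|Z|\ge\sqrt\de\,\rho/2$. Define $u(b\,\theta)=\chi(\theta)\,(h(\theta)-\rho)/\lambda$. By \eqref{h} and \eqref{pointwise},
\[
\|u\|_{C^1(\pa B^{(1)})}\le C\,\big(\sqrt\de+(\sqrt\de\,\rho)^{-n/2}\big)\to0\qquad\mbox{as $v\to\infty$}\,.
\]
The normal graph defined by $u$ agrees with $\pa E$ over $\{|\nu+\theta|\ge2\sqrt\de\}$. By \eqref{position}, the remaining parts of both sets lie in $B_{3\sqrt\de\,\rho}$. Together with \eqref{L1}, this proves (i) with $R_0(v)=3\,b\,\sqrt\de$. The assertion on $|x|$ is contained in \eqref{shell}.

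We turn to (iii). A point of $\pa E$ with $\varphi\le2\,\varphi_0$ lies in $B_{\kappa\rho}$ by \eqref{position}, and has $|y|\le3\,R$. By \eqref{cones} it lies in $B_{6R}$. On the other hand, $|Z|>R_2$ at $\varphi=\pi$. At any point $Z=(y,t)$ with $|Z|=R_2$, we use $|y|=h\,\sin\varphi$, \eqref{height} and \eqref{h} to find
\[
Z\cdot\pa_\varphi Z=|x|\,|y|+(Z\cdot\theta)\,\pa_\varphi h\ge\Big(\frac{|x|}2-\frac h{10}\Big)\,R_2>0\,.
\]
So, for each $\sigma$, the equation $|Z|=R_2$ has exactly one solution $\varphi(\sigma)\in(2\,\varphi_0,\pi)$, which is smooth in $\sigma$. Thus $Z$ maps $\{\varphi\ge\varphi(\sigma)\}$ diffeomorphically onto $(\pa E)\setminus B_{R_2}$. In normal coordinates at $\nu$, the former set is star-shaped with smooth positive radial function $\pi-\varphi(\sigma)$. It is therefore diffeomorphic to a closed disk.

\noindent{\bf Step three:} Let $v_j\to\infty$ and $E_j\in{\rm Min}[\psi_W(v_j)]$, with corresponding $\rho_j$, $x_j$ and $\xi_j$. By \eqref{density}, up to a subsequence, $x_j/|x_j|\to\nu$ and $E_j\to F\subset\Om$ in $L^1_{\rm loc}(\R^{n+1})$, where $F$ has locally finite perimeter in $\Om$. We prove that, for some $L=L(n)\ge4\,R$,
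\begin{equation}\label{slab}
(F,\nu)\in\F\,,\qquad\pa F\subset\{|t|\le L\}\,.
\end{equation}
For $j$ large we apply step one to $E_j$ with this $\nu$, and set $g_j=g_{E_j}$. These functions satisfy \eqref{gE}, and their graphs have constant mean curvature tending to zero. By interior elliptic estimates, up to a subsequence, $g_j\to g$ in $C^\infty_{\rm loc}(\{|y|>R\})$. The limit $g$ satisfies \eqref{gE} and the minimal surface equation, and $F$ is its epigraph over $\{|y|>R\}$. Since $\xi_j\to-\nu$ locally uniformly, \eqref{tilt} and \eqref{pointwise} give
\[
\int_{\{|y|>R\}}|\nabla g|^2\le C\,,\qquad|\nabla g(y)|\le C\,|y|^{-n/2}\,.
\]
We have $|g|\le4\,R$ for $R<|y|\le2\,R$. If $n\ge3$, integrating along rays gives $|g|\le C$. If $n\le2$, we set $\zeta=\min\{(g-4\,R)^+,1\}$ and test the minimal surface equation with $(1-\eta_r)\,\zeta$. As $r\to\infty$,
\[
\int_{\{R<|y|<r\}}|\nabla\zeta|^2\le\frac Cr\int_{\{r<|y|<2r\}}|\nabla g|\le C\,r^{(n-2)/2}\,\|\nabla g\|_{L^2(\{|y|>r\})}\to0\,.
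\]
Thus $\zeta=0$, that is, $g\le4\,R$. In the same way $g\ge-4\,R$. In all cases $|g|\le L(n)$. Inside $\CC_{2R}$, \eqref{cones} shows that $F$ contains $\{t>4\,R\}$ and misses $\{t<-4\,R\}$. This proves \eqref{slab}.

\noindent{\bf Step four:} We prove \eqref{expansion}, and that $(F,\nu)\in{\rm Max}[\Rr(W)]$. Fix $r>L$, and let $Q=\{|y|<2\,r\,,|t|<4\,r\}$. With $a_r$ as in \eqref{flatten}, set
\[
\tilde g_j=a_r+\eta_r\,(g_j-a_r)\,,\qquad\tilde E_j=(E_j\setminus Q)\cup\big(Q\cap\{t>\tilde g_j\}\big)\,,
\]
where $\tilde g_j=a_r$ on $\{|y|\le r\}$. For $j$ large, $|\tilde g_j|\le3\,r$ on $\{|y|\le2\,r\}$, and by step one $\tilde E_j$ agrees with $E_j$ near $\pa Q$. Therefore
\[
\psi_W(v_j)=P(\tilde E_j)+P(E_j;Q\setminus W)-\int_{\{|y|<2r\}}\sqrt{1+|\nabla\tilde g_j|^2}\,.
\]
By isoperimetry, $P(\tilde E_j)\ge p(v_j-|Q|)=p(v_j)-{\rm o}(1)$. By lower semicontinuity and \eqref{slab},
\begin{align*}
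\varliminf_{j\to\infty}\big(\psi_W(v_j)-p(v_j)\big)&\ge P(F;\CC_{2r}\setminus W)-\om_n\,(2\,r)^n\\
&\qquad-\frac12\int_{\{r<|y|<2r\}}\big|\nabla\big(\eta_r\,(g-a_r)\big)\big|^2\,.
\end{align*}
Letting $r\to\infty$ and using \eqref{flatten}, we get
\[
\varliminf_{j\to\infty}\big(\psi_W(v_j)-p(v_j)\big)\ge-\res(F,\nu)\ge-\Rr(W)\,.
\]
By Proposition \ref{prop upper} both inequalities are equalities, so $(F,\nu)$ is a maximizer. Since the original sequence $v_j\to\infty$ was arbitrary, \eqref{expansion} follows.

\noindent{\bf Step five:} Set $R_2=80\,L$ and $R_1=b\,\kappa/16$. For $j$ large we construct $f_j$ such that (ii) holds for $(E_j,F,\nu,f_j)$, and $\|f_j\|_{C^1(B_M\cap\pa F)}\to0$ for every $M$.

Let $q\in\pa F$ with $10\,L\le|q|\le\kappa\,\rho_j/5$. By \eqref{slab}, $q=(y,g(y))$ with $|y|\ge9\,|q|/10$, and the horizontal part of $\nu_F(q)$ has length at most $1/10$. Hence, for $|s|\le3\,|q|$,
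\begin{equation}\label{segment}
q+s\,\nu_F(q)\in B_{\kappa\rho_j}\cap\big(\CC_{2|q|}\setminus\CC_{|q|/2}\big)\,.
\end{equation}
In this region $\pa E_j$ is the zero set of $\Psi_j(y',t)=g_j(y')-t$. By \eqref{gE},
\[
\frac d{ds}\,\Psi_j\big(q+s\,\nu_F(q)\big)\ge\frac12\,,\qquad|\Psi_j(q)|=|g_j(y)-g(y)|\le|q|+2\,R+L<\frac32\,|q|\,.
\]
So there is exactly one $s=f_j(q)\in(-3\,|q|,3\,|q|)$ with $q+s\,\nu_F(q)\in\pa E_j$. It is smooth in $q$, and $|f_j(q)|\le2\,|g_j(y)-g(y)|$. Differentiating along a unit tangent vector $\tau$ to $\pa F$ gives
\[
(\nabla\Psi_j\cdot\nu_F)\,\pa_\tau f_j=-\nabla\Psi_j\cdot(\tau+f_j\,\pa_\tau\nu_F)\,,
\]
with $\nabla\Psi_j$ evaluated at $q+f_j(q)\,\nu_F(q)$. Uniformly on bounded sets, $f_j\to0$ and this gradient tends to $(\nabla g(y),-1)$, which is orthogonal to $\tau$. Thus $f_j\to0$ in $C^1$ on bounded sets.

Conversely, let $z\in\pa E_j$ with $R_2<|z|<\kappa\,\rho_j/16$, and let $q$ be a point of $\pa F$ nearest to $z$. By \eqref{height}, comparing with the point of $\pa F$ on the vertical line through $z$,
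\[
|z-q|\le|z|/\sqrt2+2\,R+L<3\,|z|/4\,.
\]
Hence $|z|/4<|q|<2\,|z|$, so that $20\,L<|q|<\kappa\,\rho_j/8$ and $|z-q|<3\,|q|$. As $z-q$ is normal to $\pa F$ at $q$, we conclude that $z=q+f_j(q)\,\nu_F(q)$.

Finally, multiply $f_j$ by a cut-off function which is supported in $A_{10L}^{\kappa\rho_j/5}$, equals $1$ on $A_{20L}^{\kappa\rho_j/8}$, and is independent of $j$ in $B_{20L}$. Extend the product by zero to $\pa F$. Under $q\mapsto q+f_j(q)\,\nu_F(q)$, points with $|q|\le20\,L$ go into $\overline B_{R_2}$. By \eqref{segment}, points with $|q|\ge\kappa\,\rho_j/8$ go outside $B_{\kappa\rho_j/16}$. Since $\kappa\,\rho_j/16=R_1\,v_j^{1/(n+1)}$, this proves \eqref{graph over F}.

\noindent{\bf Conclusion:} For each integer $k\ge1$ there is $V_k$ with the following property: if $v>V_k$, then every $E\in{\rm Min}[\psi_W(v)]$ admits $(F,\nu,f)$ as in (ii) with
\[
\big|\nu-x/|x|\big|+\|f\|_{C^1(B_k\cap\pa F)}\le1/k\,.
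\]
Indeed, a sequence of counterexamples with $v_j\to\infty$ would contradict steps three to five, because $R_1$ and $R_2$ do not depend on the sequence. We may take $V_k$ increasing to infinity, with $V_1$ so large that step two applies. Set $v_0=V_1$, and for $V_k<v\le V_{k+1}$ choose $(F,\nu,f)$ as above. This gives (ii) and the remaining part of (iv).
\end{proof}

\end{document}
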